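\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mean}{\operatorname*{mean}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title[Dynamical BEC formation in resonant traps]{Dynamical BEC formation in resonant traps: the general resonance cascade and a sharp condensation criterion}
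\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $N$ trapped bosons coupled with strength $\eta$ to a quantized radiation field, Chen and Mezher derived a nonlinear resonance cascade and proved that states with a nonzero ground-state component condense. They assume that the trap eigenvalues are rationally independent and have Diophantine gaps. Here the cascade is derived without any spectral assumption, with $N\to\infty$ and $\eta\to0$ taken simultaneously. When the Fermi Golden Rule rates to the ground state are positive, the conclusions
\[
\lim_{T\to\infty}\bigl\|\kappa_T-\proj{\chi_0}\bigr\|_{\mathfrak S_1}=0,
\qquad \lim_{T\to\infty}S[\kappa_T]=0
\]
are shown to hold for all such states if and only if an explicit family of four-mode coefficients vanishes. This condition is violated in every harmonic trap, so that both conclusions can fail there. For harmonic traps with rationally independent frequencies and data that are unexcited along one axis, every solution converges to an eigenstate, and generic solutions condense.
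\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

A confined Bose gas can reach its ground state by giving its excess energy to a radiation field. Chen and Mezher \cite{CM1,CM2} made this precise for $N$ bosons coupled with strength $\eta$ to scalar photons. They let $N\to\infty$, then $\eta\to0$ at fixed macroscopic time $T=\eta^2t$, and obtain a nonlinear cascade for the amplitudes of the trap modes. Suppose that the ground-state amplitude is initially nonzero and that the Fermi Golden Rule rates to the ground state $\chi_0$ are positive. Their main theorem \cite[Theorem 1.1]{CM2} then states that the limiting one-particle density matrix $\kappa_T$ and its von Neumann entropy satisfy
\begin{equation}\label{eq:goal}
\lim_{T\to\infty}\|\kappa_T-P_0\|_{\mathfrak S_1}=0,\qquad
\lim_{T\to\infty}S[\kappa_T]=0,\qquad P_0:=\proj{\chi_0}.
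\end{equation}
Both the derivation and \eqref{eq:goal} are proved for traps whose eigenvalues are rationally independent and have Diophantine four-mode gaps. This excludes all harmonic traps and all rotation-invariant traps. The rationally dependent case is left open in \cite{CM1}.

The present paper determines what this spectral hypothesis is needed for. The derivation of the cascade needs none of it. The conclusion \eqref{eq:goal} needs a small part of it, and we give a necessary and sufficient form of that part.

\subsection{Ground-state condensation in a resonant trap}
Let $V,v,w$ be the trap, the pair potential and the form factor, as in Hypothesis \ref{hyp}. The operator $h=-\Delta+V$ has eigenvalues $0<E_0<E_1\le E_2\le\cdots$ and a real orthonormal eigenbasis $\chi_j$. We write $F_j=\jp{\chi_j,F}$ and $Y^1=\mathcal D(h^{1/2})$, and we call $\|F\|_{Y^1}^2=\|h^{1/2}F\|^2$ the energy of $F$. Put $\hat f(\xi)=\int e^{-i\xi\cdot x}f\,dx$, $g=(2\pi)^{-3/2}\hat w$, and
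\[
D(s,z)=-2\int_{\R^3}g(\xi)^2\sin(s|\xi|)\,e^{i\xi\cdot z}\,d\xi .
\]
The interaction at frequency $\tau\in\R$ is the symmetric bilinear form
\begin{equation}\label{eq:M}
\cM_\tau(f,f')=\int f\,(v*f')\,dx+\int_0^\infty e^{i\tau s}\int f\,(D(s)*f')\,dx\,ds .
\end{equation}
The emission at frequency $\tau>0$ is measured by
\[
(f,f')_\tau=2\pi\int_{|\xi|=\tau}g^2\,\overline{\hat f}\,\hat f'\,dS,
\qquad \|f\|_\tau^2=(f,f)_\tau .
\]
The \emph{general resonance cascade} is the equation $i\partial_TF=\cN(F)$ on the normalized vectors of $Y^1$, where
\begin{equation}\label{eq:cascade}
\cN(F)_m=\sum_{j,k,l:\ E_j+E_l=E_m+E_k}
\cM_{E_j-E_k}(\chi_m\chi_l,\chi_j\chi_k)\,F_j\overline{F_k}F_l .
\end{equation}
The cubic map $\cN$ is first defined on finite combinations of eigenfunctions. It extends to $Y^1$, and the equation is globally well posed for $T\ge0$ (Proposition \ref{prop:flow}). For rationally independent eigenvalues, only the terms with $\{j,l\}=\{m,k\}$ occur, and one recovers the diagonal cascade of \cite{CM1}.

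We call a normalized $F\in Y^1$ \emph{seeded} if $F_0\neq0$. A solution \emph{condenses} if $|F_0(T)|\to1$. Consider the following two conditions.
\begin{enumerate}
\item[(G)] $\|\chi_0\chi\|_{E-E_0}>0$ for every eigenfunction $\chi$ with eigenvalue $E>E_0$.
\item[(R)] Whenever $j,l\ge1$ and $E_j+E_l=E_0+E_k$, the coefficient
\[
R_{jlk}:=\cM_{E_0-E_l}(\chi_0\chi_l,\chi_j\chi_k)+\cM_{E_0-E_j}(\chi_0\chi_j,\chi_l\chi_k)
\]
is zero.
\end{enumerate}
Condition (G) is the positivity of the Golden Rule rates, stated so as to allow degenerate levels. Condition (R) holds automatically if no eigenvalue gap $E_j-E_0$, $j\geq1$, recurs as a gap between two excited levels. It puts no restriction on resonances among excited levels.

\subsection{The resonant mechanism and its relation to previous work}
In every trap, the ground-state occupation obeys
\begin{equation}\label{eq:F0}
\partial_T|F_0|^2=\Gamma(F)\,|F_0|^2+2\im\bigl(\overline{F_0}\,\cR(F)\bigr).
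\end{equation}
Here $\Gamma(F)=\sum_{E>E_0}\|\chi_0\Pi_EF\|_{E-E_0}^2$, with $\Pi_E$ the eigenprojections of $h$, and
\[
\cR(F)=\jp{\chi_0,\cN(F-F_0\chi_0)}=\tfrac12\sum R_{jlk}F_jF_l\overline{F_k},
\]
where the sum runs over the triples in (R). The first term in \eqref{eq:F0} is the stimulated emission that drives condensation in \cite{CM1,CM2}. The second term is absent there. It has no sign, and we show that it can keep the ground state almost empty forever.

The mean-field limit at fixed coupling is treated in \cite{AF,LP,CM2}. Weak-coupling limits by spectral averaging go back to Davies \cite{Da}. Resonant averaging for weakly nonlinear equations with arbitrary spectrum was developed by Huang, Kuksin and Maiocchi \cite{HKM}, and \eqref{eq:cascade} is an effective equation of their type, for a nonlinearity with memory. Like \cite{CM2}, we identify the limit through a Liouville equation for the de Finetti measure, following \cite{ALR}.

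Radiative selection of the ground state is known for nonlinear Schr\"odinger equations with finitely many bound states \cite{SW}, and so are exceptional solutions that converge to an excited state \cite{TY}. Our exceptional solutions come from a shooting argument in the spirit of Wa\.zewski. It uses no information about the linearized flow.

\subsection{The microscopic model and the joint limit}
We use the model of \cite{CM2}, with pair coupling $\lambda=\eta^2$. On $L^2_{\rm sym}(\R^{3N})\otimes\mathcal F$, where $\mathcal F$ is the bosonic Fock space over $L^2(\R^3,d\xi)$, let
\begin{gather*}
H=\sum_{j=1}^Nh_j+H_f+I,\qquad H_f=\int|\xi|\,a_\xi^*a_\xi\,d\xi,\\
I=\frac{\eta^2}N\sum_{j<l}v(x_j-x_l)+\eta\sum_{j=1}^N\bigl(\Phi^-(x_j)+\Phi^+(x_j)\bigr).
\end{gather*}
Here $\Phi^-(y)=N^{-1/2}\int g(\xi)e^{i\xi\cdot y}a_\xi\,d\xi$ and $\Phi^+=(\Phi^-)^*$. The initial state $\Psi_0$ is the product of a normalized symmetric vector $\phi_N$ and the coherent state with position-space profile $\sqrt N u_0$. We write $\Psi_t=e^{-itH}\Psi_0$ and denote its $k$-particle marginals, of trace one, by $\gamma_t^{(k)}$.

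Throughout, we follow an arbitrary sequence along which $N\to\infty$ and $\eta\to0$. No relation between the two parameters is imposed. The initial marginals converge to those of a de Finetti measure $\mu_0$. With $F(T)$ the solution of the cascade starting from $F$, set
\[
\kappa_T^{(k)}=\int\proj{F(T)^{\otimes k}}\,d\mu_0(F),\qquad \kappa_T=\kappa_T^{(1)} .
\]

\subsection{Main results}

\begin{theorem}[From microscopic dynamics to the cascade, in every trap]\label{thm:limit}
Assume Hypothesis \ref{hyp}, and let $h^{(k)}=h_1+\dots+h_k$. For all $k\ge1$ and $T_0<\infty$,
\[
\sup_{0\le T\le T_0}\Bigl\|e^{iTh^{(k)}/\eta^2}\gamma^{(k)}_{T/\eta^2}\,e^{-iTh^{(k)}/\eta^2}-\kappa_T^{(k)}\Bigr\|_{\mathfrak S_1}\longrightarrow0 .
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:compact}, every subsequence has a further subsequence along which the conjugated marginals converge in this sense. The limit is represented by measures that solve the Liouville equation of the cascade. Proposition \ref{prop:transport} identifies it with $\kappa_T^{(k)}$, so the whole sequence converges.
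\end{proof}

\begin{theorem}[Sharp condensation criterion]\label{thm:criterion}
Assume \textup{(H1)} and \textup{(H2)} of Hypothesis \ref{hyp}.
\begin{enumerate}
\item[(a)] If \textup{(R)} and \textup{(G)} hold, every solution with seeded initial datum condenses.
\item[(b)] If \textup{(R)} fails, then for every $\delta\in(0,1)$ there is a solution with seeded initial datum such that $|F_0(T)|\le\delta$ for all $T\ge0$.
\item[(c)] If \textup{(R)} holds and \textup{(G)} fails at a simple eigenvalue, there is a solution with $|F_0(T)|=1/2$ for all $T\ge0$.
\end{enumerate}
Thus, under \textup{(G)}, all seeded data condense if and only if \textup{(R)} holds. If the spectrum of $h$ is simple, all seeded data condense if and only if both \textup{(R)} and \textup{(G)} hold.
\end{theorem}

\begin{proof}
Parts (a) and (c) are Proposition \ref{prop:R}. Part (b) is Proposition \ref{prop:notR}.
\end{proof}

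\begin{corollary}[Condensation and entropy]\label{cor:entropy}
Assume Hypothesis \ref{hyp}. If $\mu_0$-almost every initial datum condenses, then \eqref{eq:goal} holds, and
\begin{equation}\label{eq:micro}
\lim_{T\to\infty}\ \limsup_{N\to\infty,\ \eta\to0}
\Bigl(\bigl\|\gamma^{(1)}_{T/\eta^2}-P_0\bigr\|_{\mathfrak S_1}+S\bigl[\gamma^{(1)}_{T/\eta^2}\bigr]\Bigr)=0 .
\end{equation}
This applies whenever \textup{(R)} and \textup{(G)} hold and $\mu_0$ is carried by seeded vectors. If \textup{(R)} fails, there are initial states satisfying Hypothesis \ref{hyp}, with $\mu_0$ carried by seeded vectors, such that
\[
\|\kappa_T-P_0\|_{\mathfrak S_1}\ge\sqrt3/2,\qquad S[\kappa_T]\ge\log(4/3)\qquad\text{for all }T\ge0 .
\]
\end{corollary}

\begin{proof}
Let $\gamma$ be a density matrix with $\Tr h\gamma\le C$, and put $q=1-\jp{\chi_0,\gamma\chi_0}$. Then $\|\gamma-P_0\|_{\mathfrak S_1}\le2\sqrt q$. For $0<q<1$, compare $\gamma$ with
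\[
\gamma'=(1-q)P_0+qZ^{-1}e^{-qh}(1-P_0),\qquad Z=\Tr e^{-qh}(1-P_0).
\]
The Golden--Thompson inequality and (H1) give $Z\le Cq^{-3/2-3/p}$. Klein's inequality then gives
\[
S[\gamma]\le-\Tr\gamma\log\gamma'\le Cq\log(e/q).
\]
The energies of $\kappa_T$ and $\gamma_t^{(1)}$ are uniformly bounded, by \eqref{eq:dissipation} and Lemma \ref{lem:apriori}. Dominated convergence gives $\jp{\chi_0,\kappa_T\chi_0}\to1$. This proves \eqref{eq:goal}, and Theorem \ref{thm:limit} then yields \eqref{eq:micro}.

If (R) fails, take the initial datum $F$ of Theorem \ref{thm:criterion}(b) with $\delta=1/2$. Let $\phi_N$ be the normalization of $\chi_0^{\otimes N}+F^{\otimes N}$. The cross terms are exponentially small, so $\mu_0$ gives weight $1/2$ to each of the two phase orbits. Since $\cN(\chi_0)\in\R\chi_0$, we have $\kappa_T=\frac12(P_0+\proj{F(T)})$. Its nonzero eigenvalues are $\frac12(1\pm|F_0(T)|)\le3/4$, and $\|\kappa_T-P_0\|_{\mathfrak S_1}=(1-|F_0(T)|^2)^{1/2}$.
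\end{proof}

\begin{theorem}[Harmonic traps]\label{thm:harmonic}
Let $V=\sum_{i=1}^3\omega_i^2x_i^2$ with $\omega_i>0$. Assume \textup{(H2)} and that $\hat w$ has no zeros. Label the Hermite basis by $n\in\N_0^3$.
\begin{enumerate}
\item[(a)] Condition \textup{(G)} holds and condition \textup{(R)} fails. In particular, some seeded data do not condense.
\item[(b)] Let $\omega_1,\omega_2,\omega_3$ be rationally independent. Let $\Sigma$ be the set of normalized $F\in Y^1$ with $F_n=0$ whenever $n_3\ne0$, equipped with the metric of $Y^1$. Then $\Sigma$ is invariant, and every solution in $\Sigma$ satisfies $|F_n(T)|\to1$ for one index $n$. This index is $n=0$ for all initial data outside a meagre subset of $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Proposition \ref{prop:harmR}, combined with Theorem \ref{thm:criterion}(b). Part (b) follows from Propositions \ref{prop:planar} and \ref{prop:generic}.
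\end{proof}

\begin{remark}
The assumptions of \cite{CM2} imply (H1), (H2), (G) and (R), the last one vacuously. A joint limit requires the initial energy bound to be uniform in $\eta$, which \cite{CM2} does not ask for. Apart from this, their main theorem is contained in Theorem \ref{thm:limit} and Corollary \ref{cor:entropy}. The isotropic oscillator satisfies all their assumptions on the trap except rational independence. Theorem \ref{thm:harmonic}(a) therefore shows that this assumption cannot simply be deleted.
\end{remark}

\begin{remark}
The limit $T\to\infty$ is still taken last. We do not prove that generic data condense in a harmonic trap when all three directions are excited. The missing step is a three-dimensional version of Lemma \ref{lem:dark}. We also do not claim that (G) is necessary at degenerate eigenvalues.
\end{remark}

\subsection{Strategy of the proof}
\begin{enumerate}
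\item \textbf{The radiation source.} Against a localized observable, the field emitted by the particles is $O(\eta)$, with a memory kernel that is integrable uniformly in $N$ and $\eta$. Over a bounded memory time, the particles move almost freely.
\item \textbf{Averaging and uniqueness.} The energy bound makes the marginals compact. The Riemann--Lebesgue lemma then suffices for the averaging, and no small divisors need to be estimated.
\item \textbf{The criterion.} Under (R), the occupation $|F_0|^2$ is monotone. Otherwise, the Borsuk--Ulam theorem gives solutions with $F_0(T)=0$ at any prescribed time. We control their limits by working just above the energy $E_1$.
\item \textbf{Harmonic traps.} Laguerre polynomials make the coefficients explicit. For data in $\Sigma$, the absence of radiation forces the state to be an eigenfunction, and each excited eigenfunction is linearly unstable.
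\end{enumerate}

\subsection{Organization of the paper}
Section \ref{sec:BBGKY} contains the hypotheses and the estimates for the finite system. Section \ref{sec:limit} constructs the cascade and identifies the limit. Sections \ref{sec:long} and \ref{sec:harm} treat the long-time behavior in general and in harmonic traps. A kernel estimate is proved in Appendix \ref{app}.

\section{The BBGKY hierarchy}\label{sec:BBGKY}

\subsection{Hypothesis}

\begin{hypothesis}\label{hyp}\leavevmode
\begin{enumerate}
\item[(H1)] \textbf{Trap.} $V\in L^\infty_{\rm loc}(\R^3)$ and $V(x)\ge c|x|^p$ for some $c,p>0$.
\item[(H2)] \textbf{Interactions and field profile.} The functions $v\in W^{1,\infty}(\R^3)$ and $w\in W^{3,1}(\R^3)$ are real and even, and $u_0\in W^{3,1}(\R^3)$.
\item[(H3)] \textbf{Initial data.} Along the given sequence, $\Tr h\gamma_0^{(1)}$ is bounded. There is a phase-invariant probability measure $\mu_0$ on the unit sphere of $L^2(\R^3)$ such that $\gamma_0^{(k)}\to\int\proj{F^{\otimes k}}\,d\mu_0$ weak-$*$ for every $k$.
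\end{enumerate}
\end{hypothesis}

Adding a constant to $V$ changes none of the results. By (H1), $h$ has compact resolvent, $E_0$ is simple, and the eigenfunctions decay faster than any power. By (H3) and Fatou's lemma, $\int\|F\|_{Y^1}^2d\mu_0<\infty$. We fix $\sigma=\min(p,4)/4$, so that $\jp x^{4\sigma}\le Ch$. Constants do not depend on $N$, $\eta$ or $t$, and $\eta$ is assumed small.

\subsection{A priori bounds}
Since $|g(\xi)|\le C\jp\xi^{-3}$, the usual field estimates give
\begin{equation}\label{eq:field}
\|\Phi^\pm(x_j)\psi\|\le C\|(H_f/N+1)^{1/2}\psi\| .
\end{equation}
Hence $H$ is self-adjoint on the free domain. We use the same formula for $H$ on the unsymmetrized space. The Duhamel identities below are obtained on the operator domain, and extend in integrated form to the form domain by \eqref{eq:field}. For a one-particle operator $B$, write $[B]_N=N^{-1}\sum_jB_j$.

\begin{lemma}\label{lem:apriori}
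For all $t$, $\Tr h\gamma_t^{(1)}+N^{-1}\jp{\Psi_t,H_f\Psi_t}\le C$. For bounded $B$ and $s\ge0$,
\begin{equation}\label{eq:short}
\bigl\|e^{-isH}[B]_N\Psi_{t-s}-[e^{-ish}Be^{ish}]_N\Psi_t\bigr\|\le C\eta s\|B\| .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:field}, $\pm I\le C\eta(H_f+N)$. The initial field energy is $O(N)$, so the first bound follows from energy conservation. Next, $B_j$ commutes with $H_f$ and with all terms of $I$ that do not involve particle $j$. Hence \eqref{eq:field} gives $\|[I,[B]_N]\Psi_t\|\le C\eta\|B\|$. With $B_r=e^{-irh}Be^{irh}$, the vector in \eqref{eq:short} equals
\[
-i\int_0^se^{-i(s-r)H}\bigl[I,[B_r]_N\bigr]\Psi_{t-s+r}\,dr .\qedhere
\]
\end{proof}

\subsection{The radiation source}
Set
\[
G(s,z)=\int g^2e^{-is|\xi|+i\xi\cdot z}d\xi,\qquad
\Phi_0(s,z)=(2\pi)^{-3/2}\int g\,\hat u_0\,e^{-is|\xi|+i\xi\cdot z}d\xi .
\]
Then $D=2\im G$. Duhamel's formula for $a_\xi\Psi_t$ and the coherence of the initial field give
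\begin{equation}\label{eq:duhamel}
\begin{gathered}
\Phi^-(y)\Psi_t=\Phi_0(t,y)\Psi_t-i\eta\int_0^tZ_s(y)\,ds,\\
Z_s(y):=e^{-isH}[G(s,y-\cdot)]_N\Psi_{t-s}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:kernel}
There is a function $\Theta(s,x)\ge0$ such that, for all multi-indices $|\nu|\le2$,
\begin{gather*}
|\partial_x^\nu G(s,x)|+|\partial_x^\nu\Phi_0(s,x)|\le\Theta(s,x),\\
\Theta(s,x-y)\le2\jp y^\sigma\Theta(s,x),\qquad
\sup_x\int_\R\Theta(s,x)\,ds<\infty .
\end{gather*}
\end{lemma}

The proof is in Appendix \ref{app}. We write $\Theta(s)=\Theta(s,0)$. Fix
\[
J=|\chi_{j_1}\otimes\dots\otimes\chi_{j_k}\rangle\langle\chi_{l_1}\otimes\dots\otimes\chi_{l_k}|,
\qquad \Delta_J=\sum_{a=1}^k(E_{j_a}-E_{l_a}),
\]
and let $m_J(t)=e^{-it\Delta_J}\Tr J\gamma_t^{(k)}$. Define bounded operators on $k+1$ particles by
\begin{align*}
A&=\sum_{a=1}^ki\bigl[v(x_a-x_{k+1}),J\bigr],\\
A_s&=\sum_{a=1}^ki\bigl[e^{-ish_{k+1}}D(s,x_a-x_{k+1})e^{ish_{k+1}},J\bigr].
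\end{align*}

\begin{proposition}\label{prop:source}
For $t\ge0$, with constants depending on $J$,
\begin{equation}\label{eq:hierarchy}
\eta^{-2}e^{it\Delta_J}m_J'(t)=\Tr A\gamma_t^{(k+1)}+\int_0^t\beta_s(t)\,ds+O\bigl(N^{-1}+\eta^{-1}\Theta(t)\bigr),
\end{equation}
where $|\beta_s(t)|\le C\Theta(s)$ and $|\beta_s(t)-\Tr A_s\gamma_t^{(k+1)}|\le C(\eta s+N^{-1})$.
\end{proposition}

\begin{proof}
We have $e^{it\Delta_J}m_J'=\jp{\Psi_t,i[I,J]\Psi_t}$. By symmetry, the pair interaction contributes $\eta^2\Tr A\gamma_t^{(k+1)}+O(\eta^2/N)$.

Fix $a\le k$. Consider vector-valued functions $Z(y)=\int e^{i\xi\cdot y}z(\xi)\,d\xi$ with $\int\|z(\xi)\|d\xi<\infty$, and put $Z(x_a)=\int e^{i\xi\cdot x_a}z(\xi)\,d\xi$. Define
\[
\ell(Z)=\int\jp{\Psi_t,[e^{i\xi\cdot x_a},J]z(\xi)}\,d\xi,\qquad
\|Z\|_\sharp=\sup_{|\nu|\le2,\,y}\jp y^{-1}\|\partial^\nu Z(y)\| .
\]
We claim that $|\ell(Z)|\le C\|Z\|_\sharp$. Indeed,
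\[
\ell(Z)=\jp{\Psi_t,(JZ)(x_a)}-\jp{J^*\Psi_t,Z(x_a)} .
\]
The vector $JZ(y)$ depends on $x_a$ only through the factor $\chi_{j_a}(x_a)$. Therefore
\[
\|(JZ)(x_a)\|^2\le\int\chi_{j_a}(y)^2\|Z(y)\|^2dy\le C\|Z\|_\sharp^2 .
\]
For the second term, apply the embedding $H^2(\R^3)\subset L^\infty$ to $\jp y^{-3}Z(y)$, in the variable $y$ with all other variables fixed. This gives $\|\jp{x_a}^{-3}Z(x_a)\|\le C\|Z\|_\sharp$. Since $\|\jp{x_a}^3J^*\Psi_t\|\le C$, the claim follows.

Now $\jp{\Psi_t,[\Phi^-(x_a),J]\Psi_t}=\ell(\Phi^-(\cdot)\Psi_t)$, and we insert \eqref{eq:duhamel}. Lemmas \ref{lem:apriori} and \ref{lem:kernel} give
\[
\|\Phi_0(t,\cdot)\Psi_t\|_\sharp\le C\Theta(t),\qquad
\|Z_s\|_\sharp\le C\Theta(s)\|\jp{x_1}^\sigma\Psi_{t-s}\|\le C\Theta(s).
\]
Moreover,
\[
\ell(Z_s)=\int g^2e^{-is|\xi|}\bigl\langle\Psi_t,[e^{i\xi\cdot x_a},J]\,e^{-isH}[e^{-i\xi\cdot x}]_N\Psi_{t-s}\bigr\rangle\,d\xi .
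\]
Apply \eqref{eq:short}, discard the first $k$ terms of the average, and use symmetry. Since $g\in L^2$, we get
\[
\ell(Z_s)=\Tr\bigl[e^{-ish_{k+1}}G(s,x_a-x_{k+1})e^{ish_{k+1}},J\bigr]\gamma_t^{(k+1)}+O(\eta s+N^{-1}).
\]
The expectation of $[\Phi^+(x_a),J]$ is minus the complex conjugate of that of $[\Phi^-(x_a),J^*]$. Adding the two contributions replaces $-iG$ by $-iG+i\overline G=D$. Summing over $a$ proves the proposition.
\end{proof}

\section{Existence and uniqueness of the resonant hierarchy}\label{sec:limit}

\subsection{The cascade flow}
We write $\mean_t$ for $\lim_{L\to\infty}L^{-1}\int_0^L dt$. Define
\begin{equation}\label{eq:star}
\|F\|_*=\sup_t\|\jp x^\sigma e^{-ith}F\|,\qquad\text{so that}\qquad
\|F\|^2\le\|F\|_*^2\le C\|F\|\,\|F\|_{Y^1}.
\end{equation}
For $F^1,F^2,F^3\in Y^1$, let $u^a(t)=e^{-ith}F^a$ and $\rho=u^1\overline{u^2}$, and set
\begin{equation}\label{eq:mean}
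\begin{gathered}
W(t)=v*\rho(t)+\int_0^\infty D(s)*\rho(t-s)\,ds,\\
\cN(F^1,F^2,F^3)=\mean_t\,e^{ith}W(t)u^3(t).
\end{gathered}
\end{equation}
When $F^1=F^2=F$, the component of $\rho(t)$ that oscillates like $e^{-i\tau t}$ is
\[
\rho_\tau=\sum_E(\Pi_{E+\tau}F)\,\overline{\Pi_EF}.
\]
The map $F\mapsto\rho_\tau$ is Lipschitz from the unit ball of $L^2$ to $L^1$.

\begin{proposition}\label{prop:flow}
The mean in \eqref{eq:mean} exists in $Y^1$, and $\cN(F)=\cN(F,F,F)$ extends \eqref{eq:cascade}. For each $a\in\{1,2,3\}$,
\begin{equation}\label{eq:trilinear}
\begin{gathered}
\|\cN(F^1,F^2,F^3)\|_{Y^1}\le C\prod_b\|F^b\|_{Y^1},\\
\|\cN(F^1,F^2,F^3)\|\le C\|F^a\|\prod_{b\ne a}\|F^b\|_* .
\end{gathered}
\end{equation}
Every $F(0)\in Y^1$ has a unique solution $F\in C^1([0,\infty);Y^1)$. Its $L^2$ norm is constant, and
\begin{equation}\label{eq:dissipation}
\partial_T\|F\|_{Y^1}^2\le-\sum_{\tau>0}\tau\|\rho_\tau\|_\tau^2 .
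\end{equation}
On bounded subsets of $Y^1$, the solution depends $L^2$-continuously on its initial datum, locally uniformly in $T$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:kernel} gives
\[
\|W(t)\|_{W^{1,\infty}}\le C\sup_{t'}\|\jp x^\sigma\rho(t')\|_{L^1}
\le C\min\bigl(\|F^1\|\|F^2\|_*,\ \|F^1\|_*\|F^2\|\bigr).
\]
Functions in $W^{1,\infty}$ are bounded multipliers on $Y^1$. Thus \eqref{eq:trilinear} holds for the averages over $[0,L]$, uniformly in $L$. For finite combinations of eigenfunctions, $W$ is a trigonometric polynomial in $t$, and the spectral theorem shows that the mean exists and equals \eqref{eq:cascade}. The general case follows by density.

The cascade is therefore an ordinary differential equation in $Y^1$ with a smooth vector field. It conserves the $L^2$ norm because $W$ is real.

Next we claim that, for $\tau>0$ and finite combinations $f$ of products of two eigenfunctions,
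\begin{equation}\label{eq:im}
\im\cM_{\pm\tau}(\overline f,f)=\mp\tfrac12\|f\|_\tau^2 .
\end{equation}
Let $\varsigma(r)=\int_{|\xi|=r}g^2|\hat f|^2dS$, a continuous integrable function. Then
\[
\int\overline f\,(D(s)*f)\,dx=-2\int_0^\infty\sin(sr)\varsigma(r)\,dr .
\]
This expression is real, and it is integrable in $s$ by Lemma \ref{lem:kernel}. Fourier sine inversion gives \eqref{eq:im}. By polarization, $\im\cM_{\pm\tau}(f,f')=\mp\frac12(f,f')_\tau$ for real $f,f'$.

For a finite combination $F$, we have $\partial_t\rho=-2\im(\overline{hu}\,u)$ with $u=e^{-ith}F$. Hence
\begin{align*}
2\im\jp{F,\cN(F)}_{Y^1}&=-\mean_t\int W\partial_t\rho\,dx\\
&=\sum_{\tau\in\R}\tau\im\cM_\tau(\overline{\rho_\tau},\rho_\tau)
=-\sum_{\tau>0}\tau\|\rho_\tau\|_\tau^2 .
\end{align*}
By density and Fatou's lemma, this holds as an inequality on $Y^1$. We obtain \eqref{eq:dissipation}, and with it global existence. Finally, \eqref{eq:trilinear} gives
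\begin{equation}\label{eq:lip}
\|\cN(F)-\cN(F')\|\le C\bigl(\|F\|_*^2+\|F'\|_*^2\bigr)\|F-F'\| ,
\end{equation}
and Gronwall's inequality proves the last assertion.
\end{proof}

\subsection{Compactness and the Liouville equation}
Let $b_J(F)=\jp{F^{\otimes k},JF^{\otimes k}}$, and let $db$ denote the real differential of a function $b$.

\begin{proposition}\label{prop:compact}
Every subsequence has a further subsequence along which, for all $k$ and locally uniformly in $T\geq0$,
\[
e^{iTh^{(k)}/\eta^2}\gamma^{(k)}_{T/\eta^2}e^{-iTh^{(k)}/\eta^2}\longrightarrow
K_T^{(k)}=\int\proj{F^{\otimes k}}\,d\mu_T
\]
in trace norm. The $\mu_T$ are phase-invariant probability measures on the unit sphere, starting from $\mu_0$. They satisfy $\int\|F\|_{Y^1}^2d\mu_T\le C$ and
\begin{equation}\label{eq:liouville}
\int b_J\,d\mu_T-\int b_J\,d\mu_0=\int_0^T\!\!\int db_J(F)[-i\cN(F)]\,d\mu_{T'}\,dT' .
\end{equation}
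\end{proposition}

\begin{proof}
Proposition \ref{prop:source} gives $|m_J(t)-m_J(t')|\le C\eta^2|t-t'|+C\eta$. By the Arzel\`a--Ascoli argument, along a subsequence all the functions $m_J(T/\eta^2)$ converge locally uniformly to Lipschitz limits. By Lemma \ref{lem:apriori}, each marginal is within $C(k/E_M)^{1/2}$ in trace norm of its compression to the first $M$ modes. The convergence therefore holds in trace norm. The limits $K_T^{(k)}$ are trace-norm continuous in $T$, and consistent under partial traces.

The quantum de Finetti theorem \cite{HM,LNR} states that a consistent family of bosonic density matrices is represented by a unique phase-invariant probability measure on the unit sphere. This defines $\mu_T$. Its energy bound follows from Fatou's lemma.

Let $B$ be a bounded operator on $k+1$ particles. We claim that
\begin{multline}\label{eq:average}
\int_0^Te^{-i\Delta_JT'/\eta^2}\Tr B\gamma^{(k+1)}_{T'/\eta^2}\,dT'\\
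\longrightarrow\int_0^T\mean_t\,e^{-it\Delta_J}\Tr\bigl(Be^{-ith^{(k+1)}}K^{(k+1)}_{T'}e^{ith^{(k+1)}}\bigr)\,dT' .
\end{multline}
Indeed, up to a uniformly small error, we may replace the conjugated marginal on the left by a compression of $K_{T'}^{(k+1)}$ to finitely many modes. The integrand is then a finite sum of terms $c(T')e^{i\Omega T'/\eta^2}$ with $c$ continuous. The Riemann--Lebesgue lemma removes the terms with $\Omega\ne0$.

Now multiply \eqref{eq:hierarchy} by $\eta^2e^{-it\Delta_J}$ and integrate over $[0,T/\eta^2]$. The error term contributes $O(T/N+\eta)$. Apply \eqref{eq:average} to $A$, and to $A_s$ for each fixed $s$. The bound $|\beta_s|\le C\Theta(s)$ lets us pass to the limit in the integral over $s$.

It remains to insert the de Finetti representation. For $u=e^{-ith}F$,
\[
e^{-it\Delta_J}\jp{u^{\otimes(k+1)},A_su^{\otimes(k+1)}}
=db_J(F)\bigl[-ie^{ith}\bigl(D(s)*\rho(t-s)\bigr)u\bigr].
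\]
The same identity holds for $A$, with $v*\rho(t)$ in place of $D(s)*\rho(t-s)$. The right side is almost periodic in $t$ and bounded by $C\Theta(s)\|F\|_*$. We may therefore exchange the mean with the integrals over $s$ and $\mu_{T'}$. By \eqref{eq:mean}, the result is \eqref{eq:liouville}.
\end{proof}

\subsection{Transport and uniqueness}
We use the following superposition principle \cite[Theorem 7.1]{AT}. Let $(\mu_T)_{0\le T\le T_0}$ be a weakly continuous curve of probability measures on $\R^{\N}$. Suppose that it solves the continuity equation, against smooth cylindrical test functions, for a Borel vector field whose components are each integrable with respect to $d\mu_T\,dT$. Then the $\mu_T$ are the time marginals of a probability measure on continuous paths, almost all of which solve the corresponding differential equation componentwise.

\begin{proposition}\label{prop:transport}
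The measure $\mu_T$ is the image of $\mu_0$ under the cascade flow.
\end{proposition}

\begin{proof}
Identify $F$ with the real and imaginary parts of its coefficients, and set $\cN=0$ off the normalized vectors of $Y^1$. On these vectors, $\|\cN(F)\|\le C\|F\|_{Y^1}$, so the integrability condition holds.

The constants and the functions $b_J$ span the phase-invariant polynomials in the $F_j$ and $\overline{F_j}$. For a monomial that is not phase invariant, both sides of \eqref{eq:liouville} vanish, because $\mu_T$ is phase invariant and $\cN(e^{i\theta}F)=e^{i\theta}\cN(F)$. Polynomials are dense in $C^1$ of a finite-dimensional ball. Hence \eqref{eq:liouville} holds for all smooth cylindrical functions, and the superposition principle applies.

By Fubini's theorem, almost every path starts at a normalized vector of $Y^1$, is normalized for almost every $T$, and satisfies $\int_0^{T_0}\|F\|_{Y^1}dT<\infty$. Such a path solves the integrated cascade equation in $L^2$. By \eqref{eq:star}, \eqref{eq:lip} and Gronwall's inequality, it coincides with the solution in Proposition \ref{prop:flow}.
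\end{proof}

\section{Long-time behavior of the cascade}\label{sec:long}

\subsection{The ground-state amplitude}
We first verify \eqref{eq:F0}. Take $m=0$ in \eqref{eq:cascade}. The terms with $l=0$ sum to $F_0\,\cM_0(\chi_0^2,\rho_0)$, and $\cM_0(\chi_0^2,\rho_0)$ is real. The terms with $j=0$ and $l\ge1$ sum to
\[
F_0\sum_{E>E_0}\cM_{E_0-E}\bigl(\chi_0\Pi_EF,\ \chi_0\overline{\Pi_EF}\bigr).
\]
By \eqref{eq:im}, the last sum has imaginary part $\frac12\Gamma(F)$. The remaining terms form $\cR(F)$. This gives
\[
2\im\bigl(\overline{F_0}\cN(F)_0\bigr)=\Gamma(F)|F_0|^2+2\im\bigl(\overline{F_0}\cR(F)\bigr)
\]
for finite combinations. The decay of $g$ makes $\Gamma$ a bounded quadratic form on $L^2$, so the identity extends to $Y^1$. This is \eqref{eq:F0}. Since $R_{jlk}$ is symmetric in $j,l$, condition (R) is equivalent to $\cR\equiv0$.

\begin{proposition}\label{prop:R}
Assume \textup{(R)}. For $L\ge E_1$, let $\gamma_L$ be the minimum of $\|\chi_0\chi\|_{E-E_0}^2$ over normalized eigenfunctions $\chi$ with eigenvalue $E\in(E_0,L]$. Then
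\begin{equation}\label{eq:rate}
1-|F_0(T)|^2\le L^{-1}\|F(0)\|_{Y^1}^2+\exp\bigl(-\gamma_L|F_0(0)|^2T\bigr).
\end{equation}
Under \textup{(G)}, all seeded data therefore condense. If instead $\|\chi_0\chi_j\|_{E_j-E_0}=0$ for a simple eigenvalue $E_j>E_0$, then $|F_0|$ is constant for all data in $\operatorname{span}\{\chi_0,\chi_j\}$.
\end{proposition}

\begin{proof}
By \eqref{eq:F0}, $|F_0|^2$ is nondecreasing. Put $q=1-|F_0|^2-L^{-1}\|F(0)\|_{Y^1}^2$. By \eqref{eq:dissipation}, the levels in $(E_0,L]$ carry mass at least $q$. Thus $q'\le-\gamma_L|F_0(0)|^2q$ as long as $q>0$, which proves \eqref{eq:rate}. Under (G) we have $\gamma_L>0$, and we let $T\to\infty$ and then $L\to\infty$.

For $F\in\operatorname{span}\{\chi_0,\chi_j\}$, the vector $\cN(F)$ has components only at the levels $E_0$, $E_j$ and $2E_j-E_0$. If $E_k=2E_j-E_0$, then
\[
\cN(F)_k=\cM_{E_j-E_0}(\chi_k\chi_j,\chi_j\chi_0)F_j^2\overline{F_0}
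=\tfrac12\overline{R_{jjk}}\,F_j^2\overline{F_0}=0 .
\]
So the span is invariant. Since $\Gamma$ vanishes on it, $|F_0|$ is constant.
\end{proof}

\subsection{Seeded data that do not condense}

\begin{proposition}\label{prop:notR}
If \textup{(R)} fails and $0<\delta<1$, there is a solution with $F_0(0)\ne0$ and $\sup_{T\ge0}|F_0(T)|\le\delta$.
\end{proposition}

\begin{proof}
For $\varepsilon>0$, call a solution on an interval $[0,T']$ an \emph{$\varepsilon$-descent} if
\[
\|F(0)\|_{Y^1}^2\le E_1+\varepsilon,\qquad |F_0(0)|=\delta,\qquad
|F_0|\le\delta\ \text{ on }[0,T'],\qquad F_0(T')=0 .
\]

\textbf{Case 1: There is an $\varepsilon$-descent for every $\varepsilon>0$.}
Choose descents with $\varepsilon_n\to0$ and lengths $T_n$. Bounded subsets of $Y^1$ are precompact in $L^2$. Along a subsequence, the initial data converge in $L^2$ to a normalized vector of energy at most $E_1$, and $T_n\to T_*\in[0,\infty]$. By Proposition \ref{prop:flow}, the solutions converge locally uniformly to a solution $F$, with $|F_0(0)|=\delta$.

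Suppose that $T_*<\infty$. Then $F(T_*)$ is orthogonal to $\chi_0$ and has energy at most $E_1$, so it lies in $\ker(h-E_1)$. By \eqref{eq:cascade}, $\cN$ maps this finite-dimensional space into itself. The space is therefore invariant in both time directions. By uniqueness it contains $F(0)$, which contradicts $|F_0(0)|=\delta$. Hence $T_*=\infty$, and $F$ is the required solution.

\textbf{Case 2: For some $\varepsilon>0$ there is no $\varepsilon$-descent.}
For some $M\ge1$, $\cR$ is a nonzero homogeneous polynomial on $\operatorname{span}\{\chi_1,\dots,\chi_M\}$, viewed as a real vector space. Its zero set has no interior. We can thus choose a normalized $\psi$ in this span, close to $\chi_1$, with
\[
\cR(\psi)\ne0,\qquad\|\psi\|_{Y^1}^2\le E_1+\varepsilon .
\]
Let $\mathbb S$ be the unit sphere of the complex span of $\chi_0$ and $\psi$. It is a three-dimensional sphere, and all its points have energy at most $E_1+\varepsilon$.

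For each $n\in\N$, the map $F(0)\mapsto F_0(n)$ from $\mathbb S$ to $\C$ is continuous and odd. By the Borsuk--Ulam theorem, it vanishes at some $\zeta_n\in\mathbb S$. The solution starting from $\zeta_n$ satisfies $|F_0|<\delta$ on $[0,n]$. Otherwise, since the energy does not increase, its part after the last time in $[0,n]$ at which $|F_0|=\delta$ would be an $\varepsilon$-descent.

Let $\zeta$ be a limit point of $(\zeta_n)$. The solution starting from $\zeta$ satisfies $|F_0(T)|\le\delta$ for all $T\ge0$. If $\zeta$ is seeded, we are done. If not, then $\zeta=e^{i\theta}\psi$ and $\partial_TF_0(0)=-ie^{i\theta}\cR(\psi)\ne0$. In that case $F(T)$ is seeded for small $T>0$, and we take it as the initial datum.
\end{proof}

\section{Harmonic traps}\label{sec:harm}

We work under the assumptions of Theorem \ref{thm:harmonic}. Now $E_n=E_0+2n\cdot\omega$ for $n\in\N_0^3$. With $\alpha_i=\xi_i/\sqrt{2\omega_i}$,
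\[
\widehat{\chi_{n'}\chi_n}(\xi)=M_{n',n}(\alpha):=\prod_iM_{n_i',n_i}(\alpha_i).
\]
The one-dimensional factors are the matrix elements of $e^{-i\alpha(b+b^*)}$, where $b$ is the lowering operator. They are symmetric in their indices, and for $m\ge0$ they are given in terms of Laguerre polynomials by
\begin{equation}\label{eq:laguerre}
M_{n+m,n}(\alpha)=\sqrt{\frac{n!}{(n+m)!}}\,(-i\alpha)^mL_n^{(m)}(\alpha^2)\,e^{-\alpha^2/2}.
\end{equation}
They are bounded by $1$ for real $\alpha$. Normal ordering and the estimate $\|e^{zb}\chi_n\|\le e^{|z|\sqrt n}$ also give
\begin{equation}\label{eq:gauss}
|M_{n',n}(\alpha)|\le|e^{-\alpha^2/2}|\,e^{|\alpha|(\sqrt n+\sqrt{n'})},\qquad\alpha\in\C .
\end{equation}

\subsection{Ground-state resonances}

\begin{proposition}\label{prop:harmR}
Condition \textup{(G)} holds, and condition \textup{(R)} fails.
\end{proposition}

\begin{proof}
Let $\chi=\sum c_n\chi_n$ be an eigenfunction with eigenvalue $E_0+\tau$, $\tau>0$. Then $\widehat{\chi_0\chi}$ is a Gaussian times the nonzero polynomial $\sum c_n(-i\alpha)^n/\sqrt{n!}$. This polynomial is homogeneous under the dilations $\xi_i\mapsto r^{\omega_i}\xi_i$. Every nonzero orbit of these dilations meets the sphere $|\xi|=\tau$. The polynomial therefore cannot vanish identically on that sphere, which proves (G).

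For (R), let $e=(1,0,0)$ and $\tau=2\omega_1$. For integers $n\ge1$, consider the resonance $j=e$, $l=ne$, $k=(n+1)e$. By \eqref{eq:im} and \eqref{eq:laguerre},
\[
2\im R_{jlk}=(\chi_0\chi_l,\chi_j\chi_k)_{n\tau}+\frac{d_n}{\sqrt{n+1}},
\qquad d_n:=\int L_n^{(1)}(\alpha_1^2)\,d\pi .
\]
Here $d\pi=2\pi g^2\alpha_1^2e^{-|\alpha|^2}dS$ is a nonzero positive measure on $|\xi|=\tau$. By \eqref{eq:gauss}, the first term is $O(e^{-cn^2})$.

If (R) held, $\sum_{n\geq0}d_nz^n$ would therefore be an entire function. For $|z|<1$, the generating function of the Laguerre polynomials gives
\[
\sum_{n\ge0}d_nz^n=(1-z)^{-2}\int\exp\Bigl(\frac{\alpha_1^2z}{z-1}\Bigr)d\pi .
\]
The right side is analytic on $\C\setminus\{1\}$, and it tends to $+\infty$ as $z\downarrow1$ along the real axis. This is a contradiction.
\end{proof}

\subsection{Convergence to eigenstates}
From now on the frequencies are rationally independent. The resonance condition in \eqref{eq:cascade} then reads $j+l=m+k$ in $\mathbb Z^3$. If $j_3=k_3=l_3=0$, then $m_3=0$. Hence $\Sigma$ is invariant, and we index its modes by $\N_0^2$. For $m\in\mathbb Z^2$, let $\tau_m=2(m_1\omega_1+m_2\omega_2)$.

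Deducing stationarity from the absence of radiation is the method of Komech, Spohn and Kunze \cite{KSK}. The inversion formula in the next proof is the one used in homodyne tomography \cite{DMP}.

\begin{lemma}\label{lem:dark}
If $F\in\Sigma$ and $\|\rho_\tau\|_\tau=0$ for all $\tau>0$, then $F$ is a multiple of a single $\chi_n$.
\end{lemma}

\begin{proof}
We have $\hat\rho_{\tau_m}(\xi)=e^{-\alpha_3^2/2}r_m(\alpha_1,\alpha_2)$, where
\[
r_m=\sum_nF_{n+m}\overline{F_n}\,M_{n+m,n}.
\]
The series converges uniformly on $\R^2$, and $|r_m|\le1$. The sphere $|\xi|=|\tau_m|$ projects onto a full disc in the $(\xi_1,\xi_2)$-plane, and $g$ has no zeros. Hence $r_m(\alpha)=0$ for $|\alpha|\le c|\tau_m|$ when $m\ne0$.

By \eqref{eq:laguerre} and the orthogonality of Laguerre polynomials, for fixed $m$ the functions $M_{n+m,n}$ are orthonormal in $L^2(\R^2,|\alpha_1\alpha_2|\,d\alpha)$. Thus, for $m\ne0$,
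\begin{equation}\label{eq:tomography}
F_{n+m}\overline{F_n}=\int_{|\alpha|\ge c|\tau_m|}\overline{M_{n+m,n}}\;r_m\,|\alpha_1\alpha_2|\,d\alpha .
\end{equation}
Fix $n$ with $F_n\ne0$. For large $n'=n+m\in\N_0^2$ we have $\tau_m\ge c|n'|$. Then \eqref{eq:gauss} and \eqref{eq:tomography} give $|F_{n'}|\le Ce^{-c|n'|^2}$.

With this decay, \eqref{eq:gauss} shows that every $r_m$ extends to an entire function on $\C^2$. For $m\ne0$ it vanishes on a real disc, hence identically. Now \eqref{eq:tomography} gives $F_{n+m}=0$ for all $m\ne0$.
\end{proof}

\begin{proposition}\label{prop:planar}
Every solution in $\Sigma$ satisfies $|F_n(T)|\to1$ for one index $n$.
\end{proposition}

\begin{proof}
By \eqref{eq:dissipation}, each function $T\mapsto\|\rho_\tau\|_\tau^2$ is integrable. It is uniformly continuous, because $\partial_TF$ is bounded in $L^2$. It therefore tends to zero. The orbit is bounded in $Y^1$, so its set of $L^2$ limit points is nonempty, compact, connected and contained in $\Sigma$. By Lemma \ref{lem:dark}, this set lies in the union of the circles $\{e^{i\theta}\chi_n\}$. By connectedness, it lies in one of them.
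\end{proof}

\subsection{Generic selection of the ground state}
The last step is a cone argument of the kind used in invariant manifold theory \cite{BJ}.

\begin{proposition}\label{prop:generic}
For $n\ne0$, the initial data in $\Sigma$ with $|F_n(T)|\to1$ form a meagre set.
\end{proposition}

\begin{proof}
\textbf{Step 1: Local coordinates.}
Where $F_n\ne0$, put $z=F/F_n-\chi_n$. Then $z\perp\chi_n$, and
\[
\partial_Tz=-\frac{i}{1+\|z\|^2}\Bigl(\cN(\chi_n+z)-\cN(\chi_n+z)_n\,(\chi_n+z)\Bigr).
\]
The right side vanishes at $z=0$, since $\cN(\chi_n)\in\R\chi_n$. Write it as $Lz+Q(z)$, where $L$ is its real-linear part. By \eqref{eq:trilinear}, $L$ is bounded on $L^2$, and for $\|z\|_*,\|z'\|_*\le1$,
\begin{equation}\label{eq:Q}
\|Q(z)-Q(z')\|\le C(\|z\|_*+\|z'\|_*)\|z-z'\| .
\end{equation}

\textbf{Step 2: Linear instability.}
For $\tau_m>0$, the equation $\partial_Tz=Lz$ couples only $z_{n+m}$ and $z_{n-m}$. Coordinates with an index outside $\N_0^2$ are understood to be absent. With
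\[
f_m=z_{n+m}\chi_{n+m}\chi_n+\overline{z_{n-m}}\,\chi_n\chi_{n-m},
\]
formula \eqref{eq:cascade} gives, for some real numbers $\Omega_{\pm m}$,
\begin{align*}
i\partial_Tz_{n+m}&=\Omega_mz_{n+m}+\cM_{\tau_m}(\chi_{n+m}\chi_n,f_m),\\
i\partial_Tz_{n-m}&=\Omega_{-m}z_{n-m}+\overline{\cM_{\tau_m}(\chi_{n-m}\chi_n,f_m)} .
\end{align*}
By \eqref{eq:im}, the quantity $q_m=|z_{n+m}|^2-|z_{n-m}|^2$ obeys $\partial_Tq_m=-\|f_m\|_{\tau_m}^2$. Only finitely many blocks contain a mode below $E_n$. On all other blocks the norm is nonincreasing.

Consider the block $m=n$. By \eqref{eq:laguerre}, the ratio $M_{2n,n}/M_{n,0}$ is a nonconstant polynomial in $(\alpha_1,\alpha_2)$. The functions $\widehat{\chi_{2n}\chi_n}$ and $\widehat{\chi_n\chi_0}$ are thus linearly independent on the sphere $|\xi|=\tau_n$. Hence
\[
\partial_Tq_n\le-c\bigl(|z_{2n}|^2+|z_0|^2\bigr)\le cq_n .
\]
Solutions with $q_n(0)<0$ grow exponentially, so this block has an eigenvalue with positive real part.

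Apply the Jordan decomposition to the finitely many exceptional blocks. We obtain $\mu>0$, an equivalent real inner product, and an orthogonal $L$-invariant splitting $z=z^u+z^c$ such that
\[
\jp{z^u,Lz^u}\ge3\mu\|z^u\|^2,\qquad\jp{z^c,Lz^c}\le\mu\|z^c\|^2 .
\]
The unstable space is nonzero and involves finitely many modes.

\textbf{Step 3: The cone argument.}
For $R,k\in\N$, let $\mathcal B_{R,k}\subset\Sigma$ be the closed set of initial data with $\|F(0)\|_{Y^1}\le R$ and $|F_n(T)|\ge1-\varepsilon_R$ for all $T\ge k$. By \eqref{eq:star}, \eqref{eq:dissipation} and \eqref{eq:Q}, we can choose $\varepsilon_R\in(0,\frac12)$ so that $Q$ has Lipschitz constant at most $\mu$, in the new norm, on the set visited by these solutions for $T\ge k$.

Suppose that $\mathcal B_{R,k}$ has an interior point. The time-$k$ map of a smooth differential equation on $Y^1$ is a local homeomorphism, and here it restricts to an open map of $\Sigma$. We can therefore find two solutions starting in $\mathcal B_{R,k}$ whose difference $d=z-z'$ at time $k$ is a nonzero vector of the unstable space. For $T\ge k$,
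\begin{align*}
\partial_T\bigl(\|d^u\|^2-\|d^c\|^2\bigr)
&\ge6\mu\|d^u\|^2-2\mu\|d^c\|^2-2\mu\|d\|^2\\
&=4\mu\bigl(\|d^u\|^2-\|d^c\|^2\bigr).
\end{align*}
So $d$ is unbounded, which is impossible. Each $\mathcal B_{R,k}$ is thus nowhere dense. Their countable union contains all data with $|F_n(T)|\to1$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:kernel}}\label{app}

For $|\nu|\le2$, the polynomial $\jp\xi^4\xi^\nu$ has degree at most six. Each of its monomials is a product of two monomials of degree at most three. Since $w,u_0\in W^{3,1}$, the functions $\jp\xi^4\xi^\nu g^2$ and $\jp\xi^4\xi^\nu g\hat u_0$ are Fourier transforms of integrable functions. Hence there is a nonnegative $q\in L^1(\R^3)$ such that
\[
|\partial^\nu G(s,\cdot)|+|\partial^\nu\Phi_0(s,\cdot)|\le|G_0(s,\cdot)|*q,
\qquad G_0(s,z)=\int\jp\xi^{-4}e^{-is|\xi|+i\xi\cdot z}d\xi .
\]
In polar coordinates,
\[
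G_0(s,z)=\int_{S^2}K(s-\theta\cdot z)\,d\theta,\qquad
K(u)=\int_0^\infty\frac{r^2e^{-iru}}{(1+r^2)^2}\,dr .
\]
Two integrations by parts give $|K(u)|\le C\jp u^{-2}$. Therefore $|G_0|\le C\jp s^{-2}$ for $|z|\le|s|/2$. Integrating in the variable $\theta\cdot z$ also gives $|G_0|\le C\jp z^{-1}$ everywhere. Together, these bounds yield
\[
|G_0(s,z)|\le C\jp z\,(\jp z+|s|)^{-2}.
\]
Define
\[
\Theta_0(s,x)=\sup_y\jp y^{-\sigma}|G_0(s,x-y)|,\qquad\Theta(s,\cdot)=\Theta_0(s,\cdot)*q .
\]
The first assertion of the lemma is immediate, and the second follows from Peetre's inequality.

For the third, put $R=\jp x+|s|$. If $|y|\le R/2$, then $\jp{x-y}+|s|\ge R/2$, and
\[
\jp y^{-\sigma}|G_0(s,x-y)|\le C\bigl(\jp xR^{-2}+R^{-1-\sigma}\bigr).
\]
If $|y|\ge R/2$, the same quantity is at most $CR^{-\sigma}\jp s^{-1}$. Thus
\[
\Theta_0(s,x)\le C\jp x(\jp x+|s|)^{-2}+C\jp s^{-1-\sigma}.
\]
The integral of the right side over $s$ is bounded independently of $x$, and convolution with $q$ preserves this property. \qed

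\end{document}
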